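\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Critical Quasicrystals and Mirror Symmetry]{Critical Quasicrystals and Mirror Symmetry via a Gordon Lemma without Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
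Sturmian Schr\"odinger operators with a frequency of bounded type are critical: their transfer matrices grow at most polynomially on the spectrum, and their spectral measures are uniformly H\"older continuous. We ask which other quasicrystals behave in this way. For a class of subshifts containing all linearly recurrent ones, we prove a Gordon-type lemma that needs neither repeated blocks nor trace bounds. It shows that criticality is equivalent to H\"older continuity of the density of states, and that it forces a hidden reflection symmetry. We then characterize the critical step potentials in this class over rotations of bounded type. They include a new family that is not quasi-Sturmian and whose trace map lives on the character variety of the four-holed sphere. For this family we prove trace bounds and purely singular continuous spectrum at every irrational frequency and every phase.
\end{abstract}

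\maketitle

\section{Introduction}

We study one-dimensional quasicrystals in their standard tight-binding form. Let $\Omega$ be a minimal aperiodic subshift over a finite set of real numbers. Each $\omega \in \Omega$ defines an operator on $\ell^2(\Z)$ and a sequence of transfer matrices:
\begin{gather*}
(H_\omega u)(n) = u(n+1)+u(n-1)+\omega(n)u(n), \\
T_\omega(n;z) = A(\omega(n)) \cdots A(\omega(1)),
\qquad
A(v) = \begin{pmatrix} z-v & -1 \\ 1 & 0 \end{pmatrix}.
\end{gather*}
We write $\Sigma$ for the common spectrum of the $H_\omega$ and $\mu_\omega$ for the spectral measure of $\delta_0$. Our subshifts will have a unique invariant probability measure $\nu$, and $\mathcal N = \int \mu_\omega \, d\nu(\omega)$ is the density of states.

Most of what is expected of such operators is extrapolated from the Sturmian case. There, the traces of the transfer matrices over the continued fraction scales are bounded on $\Sigma$ \cite{BIST,Suto}. Combined with Gordon's repetition argument \cite{Gordon}, this excludes eigenvalues for all frequencies and phases \cite{DKL}. Fillman \cite{Fillman} obtained the same trace bounds and the same conclusion for Sturmian CMV matrices. If the frequency is of \emph{bounded type} (has bounded partial quotients), more is true \cite{DG,DKL,DL2,IRT}. There are $C,a,\eta>0$ such that
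\begin{enumerate}
\item[(C1)] $\mathcal N(I) \le C|I|^\eta$ for all intervals $I$;
\item[(C2)] $\|T_\omega(n;E)\| \le Cn^a$ for all $\omega \in \Omega$, $E \in \Sigma$ and $n \ge 1$;
\item[(C3)] $\mu_\omega(I) \le C|I|^\eta$ for all $\omega \in \Omega$ and all intervals $I$.
\end{enumerate}
We call $\Omega$ \emph{critical} if it has these three properties. They express the physicists' picture of states that obey power laws, and they are the usual input for lower bounds on quantum transport. Some restriction on the frequency is necessary \cite{Munger}.

This theory has been extended to quasi-Sturmian potentials \cite{DL4}, which have $n+O(1)$ words of length $n$. Already for the coding of a rotation by an arbitrary interval, trace bounds are missing, and eigenvalues are excluded for almost every phase by the three-block Gordon lemma \cite{DP,Fillman,HP,Kaminaga}. Hetzel and Pavlov \cite{HP} single out the analysis of traces as the obstacle to going further. Luck's numerical and perturbative work \cite{Luck} suggests that the Sturmian scaling need not persist. Our aim is to determine when it does.

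We use one recurrence assumption. Call $N$ a \emph{$K$-recurrent} scale if every word of $\Omega$ of length $KN$ contains every word of $\Omega$ of length $N$.
\begin{enumerate}
\item[(R)] For some $K$, the set of $j \ge 1$ such that $2^j$ is $K$-recurrent has positive lower density.
\end{enumerate}
For a linearly recurrent subshift, and in particular for a primitive substitution, all scales are $K$-recurrent. Condition (R) implies Boshernitzan's condition (B): for some ergodic measure, some $c>0$ and infinitely many $N$, all words of length $N$ have frequency at least $c/N$. We use the following consequences of (B) freely \cite{DLB}. The subshift is uniquely ergodic, $\Sigma$ is a Cantor set of zero Lebesgue measure, and for each $E\in\Sigma$ one has $\frac1n\log\|T_\omega(n;E)\| \to 0$ uniformly in $\omega$.

The answer involves reflection symmetry. For $z\in\C\setminus\R$, let $\psi_\pm$ be the Weyl solutions of $H_\omega\psi=z\psi$, which are square-summable at $\pm\infty$, and let $m_\pm=\psi_\pm(1)/\psi_\pm(0)$. We call $\omega$ a \emph{hidden palindrome} if
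\[
m_- = \frac{a\,m_+ + b}{c\,m_+ + d}
\qquad\text{for some } a,b,c,d\in\R[z] \text{ with } ad-bc\ne0 .
\]
This property is unaffected by shifting $\omega$ or by changing finitely many of its entries. It holds if $\omega(n)=\omega(k-n)$ for some $k$ and all large $n$.

\subsection{Codings of Rotations}

Let $\alpha\in(0,1)$ be irrational and let $f:\R/\Z\to\R$ be a nonconstant right-continuous step function. Put $V_\theta(n)=f(\theta+n\alpha)$ and let $V_{\theta\pm}$ be the one-sided limits in $\theta$. These limits form a minimal aperiodic subshift $\Omega_f$, and we denote the corresponding operators by $H_{\theta\pm}$. The sequences $V_{\theta+}$ and $V_{\theta-}$ differ at finitely many sites at most.

If $\alpha$ is of bounded type, then $\Omega_f$ satisfies (R) for almost every position of the discontinuities of $f$, and also whenever their differences lie in $\Q+\alpha\Q$ (Lemma~\ref{l:R}).

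\begin{theorem}\label{t:class}
Let $\alpha$ be of bounded type and suppose that $\Omega_f$ satisfies {\rm (R)}. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The density of states is H\"older continuous, that is, {\rm (C1)} holds.
\item $\Omega_f$ is critical.
\item At every discontinuity $\theta$ of $f$, one has $\tr(H_{\theta+}^k-H_{\theta-}^k)=0$ for all $k\ge1$.
\item At every discontinuity $\theta$ of $f$, the sequence $V_{\theta+}$ is a hidden palindrome.
\end{enumerate}
\end{theorem}

Condition (iv) brings with it the Sturmian conclusions, with no recurrence assumption.

\begin{theorem}\label{t:sc}
Let $\alpha$ be any irrational number and suppose that $f$ satisfies {\rm (iv)}. Then the differences of the discontinuities of $f$ lie in $\Q+\alpha\Q$, the spectrum is a Cantor set of zero measure, and $H_\omega$ has purely singular continuous spectrum for every $\omega\in\Omega_f$. If $\alpha$ is of bounded type, then $\Omega_f$ is critical.

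Condition {\rm (iv)} holds whenever the discontinuities of $f$ lie in $\frac12(\Z+\alpha\Z)$ and $f$ is even away from them.
\end{theorem}

The functions in the last sentence may jump on four different orbits of the rotation, with arbitrary jump sizes. Their traces obey the Fricke relations of the four-holed sphere, that is, the dynamics behind the sixth Painlev\'e equation. Cantat \cite{Cantat} studied this dynamics and applied its once-punctured torus case to Sturmian operators. We are not aware of an earlier appearance of the other cases in spectral theory. The following examples show how sharp the dividing line is.

\begin{corollary}\label{c:examples}
Let $\alpha$ be of bounded type and suppose that $\Omega_f$ satisfies {\rm (R)}.
\begin{enumerate}[{\rm (a)}]
\item Let $f=\lambda\chi_{[0,\beta)}$ with $\lambda\ne0$ and $0<\beta<1$. Then $\Omega_f$ is critical if and only if $\beta\in\Z+\alpha\Z$.
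\item Let $s=\chi_{[-\alpha/2,\alpha/2)}$ and $f(\theta)=\lambda_1s(\theta)+\lambda_2s(\theta+\beta)$, with $\lambda_1\lambda_2\ne0$ and $\beta\notin\Z+\alpha\Z$. Then $\Omega_f$ is critical if and only if $\beta\equiv\frac12 \pmod 1$.
\end{enumerate}
\end{corollary}

The condition in (a) is Kesten's condition for bounded discrepancy \cite{Kesten}. The potentials in (b) are sums of two Sturmian sequences, so they all have bounded discrepancy, yet only one of these relative phases is critical. For $\lambda_1\ne\lambda_2$ the critical one has $2n+O(1)$ words of length $n$, so it is not quasi-Sturmian.

\subsection{Mirror Symmetry}

Palindromes are a classical tool for excluding eigenvalues \cite{HKS}. The next theorem goes in the opposite direction, and it applies to general subshifts. Recall that every aperiodic subshift contains sequences $x,y$ with
\begin{equation}\label{eq:pair}
x(n)=y(n) \text{ for } n\le0, \qquad x(1)\ne y(1).
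\end{equation}

\begin{theorem}\label{t:mirror}
Suppose that $\Omega$ satisfies {\rm (R)} and {\rm (C1)}, and let $x,y\in\Omega$ satisfy \eqref{eq:pair}.
\begin{enumerate}[{\rm (a)}]
\item The measures $\mu_x$ and $\mu_y$ are bounded by constant multiples of each other. There is a nonzero bounded self-adjoint operator that commutes with $H_x$ and maps $\ell^2(\Z_{\le1})$ into $\ell^2(\Z_{\ge2})$. The sums $\sum_{n=1}^N(x(n)-x(-n))$ are bounded.
\item If $x$ and $y$ differ at only finitely many sites, then $\tr(H_y^k-H_x^k)=0$ for all $k\ge1$, and $x$ is a hidden palindrome.
\end{enumerate}
\end{theorem}

For instance, under (R) the density of states is never H\"older continuous if two elements of $\Omega$ differ at exactly one site, as happens for the period doubling and paperfolding subshifts.

\subsection{A Gordon Lemma without Repetitions}

The two-block Gordon lemma turns a repeated block and a trace bound into a lower bound on solutions. In the following substitute, words must recur, but their occurrences need not be adjacent.

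\begin{theorem}\label{t:gordon}
Suppose that $\Omega$ satisfies {\rm (R)}, that $E\in\R$, and that $\|T_\omega(n;E)\|\le Cn^a$ for all $\omega \in \Omega$ and $n\ge1$. There are $c,\gamma>0$, depending only on $\Omega$, $C$ and $a$, such that for every $\omega\in\Omega$, every solution of $H_\omega u=Eu$ obeys
\[
\sum_{n=0}^N|u(n)|^2\ge cN^\gamma\big(|u(0)|^2+|u(1)|^2\big), \qquad N\ge1 .
\]
\end{theorem}

\begin{theorem}\label{t:equiv}
If $\Omega$ satisfies {\rm (R)}, then {\rm (C1)}, {\rm (C2)} and {\rm (C3)} are equivalent.
\end{theorem}

Thus regularity of one averaged measure already excludes eigenvalues throughout $\Omega$.

\begin{remark}
We do not know whether (R) can be dropped from Theorem~\ref{t:class}. For subshifts other than codings of rotations, we obtain the symmetry only as a necessary condition. We treat Schr\"odinger operators throughout and make no claims for CMV matrices.
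\end{remark}

Section~\ref{sec:gordon} proves Theorems~\ref{t:gordon} and \ref{t:equiv}, and Section~\ref{sec:mirror} proves Theorem~\ref{t:mirror}. Section~\ref{sec:rot} constructs the trace map on the four-holed sphere, bounds it on the spectrum, and deduces the results on codings of rotations.

\section{Proof of the Gordon Lemma} \label{sec:gordon}

We measure solutions by their Gram matrices. The link between these matrices and Weyl functions comes from the subordinacy theory of Jitomirskaya and Last \cite{JL}, in the form given in \cite{AJ,KKL}. The idea of reproducing the mass of a solution from one scale to the next is used in \cite{DKL}. What we add is that the Gram \emph{determinant} depends only on the underlying word, so recurrence controls it, and that it in turn controls the whole matrix.

Fix $E\in\R$ and $\omega\in\Omega$. Identify a solution $u$ of $H_\omega u=Eu$ with $w=(u(1),u(0))^\top$. For a finite interval $I\subset\Z$ with $|I|\ge2$, define a real positive definite matrix $\Gamma_I$ and a number $\Delta_I$ by
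\[
w^*\Gamma_Iw=\|u\|_I^2=\sum_{n\in I}|u(n)|^2,\qquad \Delta_I=\det\Gamma_I .
\]
Let $s(m,\cdot)$ be the solution with $s(m,m)=0$ and $s(m,m+1)=1$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\Delta_I=\sum_{m,n\in I,\ m<n}s(m,n)^2 .
\end{equation}
So $\Delta_I$ depends only on $E$ and the word $\omega|_I$, and it can only decrease on passing to a subword. Let $d(N)=d_E(N)$ be its maximum over all words of length $N$. Then $d$ is nondecreasing and $d(N)\ge N-1$. Up to sign, the numbers $s(m,n)$ are the entries of the transfer matrices. Hence a uniform polynomial bound on these is equivalent to a bound
\begin{equation}\label{eq:poly}
d(N)\le N^b,\qquad N\ge2 .
\end{equation}

If $I\subset J$, the eigenvalues of $\Gamma_I^{-1}\Gamma_J$ are at least $1$ and their product is $\Delta_J/\Delta_I$. Therefore
\begin{equation}\label{eq:compare}
\Gamma_I\le\Gamma_J\le\frac{\Delta_J}{\Delta_I}\,\Gamma_I .
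\end{equation}

Take the constant in (R) of the form $K=2^k$. Given $M\ge2$, call $N=2^i$ ($i \ge 1$) \emph{regular} if it is $K$-recurrent and $d(4KN)\le Md(N)$.

\begin{lemma}\label{l:regular}
Assume {\rm (R)} and \eqref{eq:poly}. There are $M$, $\delta>0$ and $j_0$, depending only on $\Omega$ and $b$, such that for every $j\ge j_0$ at least $\delta j$ of the scales $2,2^2,\dots,2^j$ are regular. If $N$ is regular, then for every $\omega \in \Omega$,
\begin{equation}\label{eq:regular}
\Gamma_J\le M\,\Gamma_I\qquad\text{whenever } I\subset J,\quad |I|\ge KN,\quad |J|\le4KN .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta$ so that at least $2\delta j$ of these scales are $K$-recurrent for large $j$. By telescoping,
\[
\sum_{i=1}^j\log_2\frac{d(2^{i+k+2})}{d(2^i)}\le(k+2)(j+k+2)\,b .
\]
The terms are nonnegative. So if $M$ is large, at most $\delta j$ of them exceed $\log_2M$. In \eqref{eq:regular}, the word $\omega|_I$ contains every word of length $N$. Thus $\Delta_I\ge d(N)$, while $\Delta_J\le d(4KN)$, and \eqref{eq:compare} applies.
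\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gordon}]
At a regular scale $N$, apply \eqref{eq:regular} with $I=(KN,2KN]$ and $J=[0,2KN]$. This gives
\[
\|u\|^2_{[0,KN]}\le(1-M^{-1})\,\|u\|^2_{[0,2KN]} .
\]
By Lemma~\ref{l:regular}, $\|u\|^2_{[0,2^{j+1}K]}\ge(1-M^{-1})^{-\delta j}\|u\|^2_{[0,1]}$ for $j\ge j_0$. The theorem follows.
\end{proof}

We now pass to complex energies $z=E+i\eps$ with $\eps>0$. For $w\in\C^2$ let $\J(w)=\im(w_2\overline{w_1})$. This form is invariant under $\SL(2,\R)$. Reducing a real positive definite matrix $\Gamma$ to a multiple of the identity therefore shows that
\begin{equation}\label{eq:lower}
w^*\Gamma w\ge2\sqrt{\det\Gamma}\;|\J(w)| .
\end{equation}
Let $w_\pm=(\psi_\pm(1),\psi_\pm(0))^\top$. Summation by parts gives
\begin{equation}\label{eq:flux}
\J(w_+)=\eps\|\psi_+\|^2_{[1,\infty)},\qquad \J(w_-)=-\eps\|\psi_-\|^2_{(-\infty,0]} .
\end{equation}
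If $u$ is the solution at energy $E$ with initial vector $w_+$, then
\[
\psi_+(n)=u(n)+i\eps\sum_{1\le m<n}s(m,n)\psi_+(m),\qquad n\ge1 .
\]
By \eqref{eq:CB}, the kernel in this formula has Hilbert--Schmidt norm $\sqrt{\Delta_I}$ on $I=[1,n]$. The same argument applies on the left. Hence
\begin{equation}\label{eq:upper}
w_\pm^*\Gamma_Iw_\pm\le\big(1+\eps\sqrt{\Delta_I}\big)^2\|\psi_\pm\|_I^2 ,
\end{equation}
where $I=[1,n]$ for the upper sign and $I=[1-n,0]$ for the lower sign.

Let $G_\omega(z)$ be the $2\times2$ block of $(H_\omega-z)^{-1}$ at the sites $1,0$, and let $W=\det(w_+,w_-)$. The resolvent kernel is $\psi_-(m)\psi_+(n)/W$ for $m\le n$. The resolvent identity and \eqref{eq:flux} then give
\begin{equation}\label{eq:ImG}
\im G_\omega=\frac{|\J(w_+)|\,w_-w_-^*+|\J(w_-)|\,w_+w_+^*}{|W|^2},
\quad
\det\im G_\omega=\frac{|\J(w_+)\J(w_-)|}{|W|^2}\le\frac14 .
\end{equation}
For the last inequality, normalize $\psi_\pm(0)=1$, so that $|\im W|=|\J(w_+)|+|\J(w_-)|$.

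The next lemma says that, at a regular scale, the left half of the potential determines $\im G_\omega$ up to a constant factor.

\begin{lemma}\label{l:green}
Let $N$ be regular, $\eps_N=d(4KN)^{-1/2}$, and $Q=\eps_N\Gamma_{[1-KN,0]}$. There is a constant $C$, depending only on $M$, such that
\[
C^{-1}Q^{-1}\le\im G_\omega(E+i\eps_N)\le CQ^{-1} .
\]
\end{lemma}

\begin{proof}
We have $M^{-1}\le\det Q\le1$, and $\Gamma_{[1-KN,0]}\le\Gamma_{[1-KN,KN]}\le M\Gamma_{[1,KN]}$ by \eqref{eq:regular}. So \eqref{eq:flux} and \eqref{eq:upper} give $w_\pm^*Qw_\pm\le4M|\J(w_\pm)|$.

Write $Q=\sqrt{\det Q}\,B^\top B$ with $B\in\SL(2,\R)$, and normalize $\psi_\pm$ so that $v_\pm=Bw_\pm$ are unit vectors. Then $\pm\J(v_\pm)\ge(4M^{3/2})^{-1}$. Vectors on which $\J$ has opposite signs are independent. By compactness, $|W|=|\det(v_+,v_-)|$ is bounded below in terms of $M$, and it is at most $1$. By \eqref{eq:ImG}, the positive matrix $B(\im G_\omega)B^\top$ has norm bounded above and determinant bounded below. It is therefore comparable to the identity.
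\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equiv}]
(C3) implies (C1) by integration.

Assume (C2), so that \eqref{eq:poly} holds with one $b$ for all $E\in\Sigma$. For $E\in\Sigma$ and a regular scale $N$, Lemma~\ref{l:green}, \eqref{eq:regular} and Theorem~\ref{t:gordon} give
\[
\mu_\omega([E-\eps_N,E+\eps_N])\le2\eps_N\|\im G_\omega(E+i\eps_N)\|
\le2CM\big\|\Gamma_{[0,KN]}^{-1}\big\|\le C'N^{-\gamma}.
\]
Given a small $r>0$, let $j$ be the largest integer with $(4K2^j)^{-b/2}\ge r$. There is a regular scale $N$ with $2^{\delta j}\le N\le2^j$, and $\eps_N\ge r$. Hence $\mu_\omega([E-r,E+r])\le C''r^{2\gamma\delta/b}$, which proves (C3).

Finally, assume (C1), with $\eta<1$. Let $L$ be the Lyapunov exponent, and let $E\in\Sigma$. Since $L(E)=0$, the Thouless formula gives
\[
L(E+i\eps)=\frac12\int\log\Big(1+\frac{\eps^2}{(t-E)^2}\Big)\,d\mathcal N(t)\le C\eps^\eta .
\]
At $z=E+i\eps$, consider
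\[
S_N(\omega)=\log\big(\|\psi_+\|^2_{[1,\infty)}\big/\|\psi_+\|^2_{[N+1,\infty)}\big)\ge0 .
\]
These are the Birkhoff sums of $S_1$. Since $\psi_+$ decays at the rate $L(z)$, we have $\int S_N\,d\nu=2NL(z)$.

By (R), there is $b_1$ such that for all large $N$ some scale in $[N,N^{b_1}]$ is $K$-recurrent. So every word of length $N$ has frequency at least $K^{-1}N^{-b_1}$. Given such a word, we can thus choose $\omega$ that equals it on $[1,N]$ and has $S_N(\omega)\le2CKN^{1+b_1}\eps^\eta$. Take $\eps=N^{-p}$ with $p=(2+b_1)/\eta$. Then
\[
\|\psi_+\|^2_{[1,N]}\le S_N(\omega)\,\|\psi_+\|^2_{[1,\infty)}\le\frac{2CK}{N}\,\|\psi_+\|^2_{[1,\infty)} .
\]
Put $\kappa_n=\eps\sqrt{\Delta_{[1,n]}}$. By \eqref{eq:lower}, \eqref{eq:flux} and \eqref{eq:upper},
\[
\frac{2\kappa_n}{(1+\kappa_n)^2}\le\frac{2CK}N,\qquad 2\le n\le N .
\]
The difference equation gives $\Gamma_{[1,n+1]}\le C_1\Gamma_{[1,n]}$ with $C_1$ depending only on $\Omega$, so $\kappa_{n+1}\le C_1\kappa_n$. For large $N$ the last display excludes $\kappa_n\in[1,C_1]$. Since $\kappa_2=\eps<1$, it follows that $\kappa_N<1$. Thus $d_E(N)\le N^{2p}$ for all large $N$, uniformly in $E\in\Sigma$, which proves (C2).
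\end{proof}

\section{Proof of Mirror Symmetry} \label{sec:mirror}

We first identify the meaning of the trace condition. Suppose that $x\ne y$ agree outside $[1,\ell]$, and consider the perturbation determinant
\[
D(z)=\det\big(1+(H_y-H_x)(H_x-z)^{-1}\big).
\]
For large $|z|$ we have $\log D(z)=-\sum_{k\ge1}k^{-1}z^{-k}\tr(H_y^k-H_x^k)$. So all these traces vanish if and only if $D\equiv1$.

Normalize the Weyl solutions of $x$ and $y$ so that the two solutions $\psi_-$ agree for $n\le1$ and the two solutions $\psi_+$ agree for $n\ge\ell$. Then
\begin{equation}\label{eq:D}
D=\frac{W_y}{W_x}=\frac{\det(w_+^y,w_-)}{\det(w_+^x,w_-)} .
\end{equation}
Indeed, adding $t$ to the potential at one site $n$ adds $t\psi_-(n)\psi_+(n)$ to the Wronskian. This proves \eqref{eq:D} for a change at one site, and both sides are multiplicative under successive changes.

We will also use that a transfer matrix, known up to a scalar factor as a function of $z$, determines its word. To see this, expand the ratio of the entries of its first column as a continued fraction.

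\begin{lemma}\label{l:hidden}
If $D\equiv1$, then $x$ is a hidden palindrome.
\end{lemma}

\begin{proof}
The polynomial matrix $R=T_y(\ell;z)^{-1}T_x(\ell;z)-1$ is nonzero, and $Rw_+^x=w_+^y-w_+^x$. By \eqref{eq:D}, $\det(Rw_+^x,w_-)=0$. It remains to check that $\det R\not\equiv0$. Otherwise $w_+^x$ spans the kernel of $R$ or $w_-$ spans its range, so $m_+$ or $m_-$ is rational. This is impossible, since a half-line operator has infinite spectrum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mirror}]
Let $\mathbf M_x$ and $\mathbf M_y$ be the matrix spectral measures of the pair $(\delta_1,\delta_0)$. Their Poisson integrals are constant multiples of $\im G_x$ and $\im G_y$.

By Theorem~\ref{t:equiv} and Lemma~\ref{l:regular}, each $E\in\Sigma$ has infinitely many regular scales, with $M$ independent of $E$. The matrix $Q$ of Lemma~\ref{l:green} is the same for $x$ and $y$. So $\im G_x(E+i\eps)$ and $\im G_y(E+i\eps)$ are comparable, with a uniform constant, along a sequence $\eps\to0$.

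Recall the relative Fatou theorem: for finite positive measures $\sigma'\le\sigma$, the ratio of their Poisson integrals at $E+i\eps$ tends to $d\sigma'/d\sigma(E)$ for $\sigma$-almost every $E$. Apply it to $\sigma'=v^\top\mathbf M_yv$ and $\sigma=v^\top(\mathbf M_x+\mathbf M_y)v$ for each $v\in\R^2$. We obtain a constant $C$ with
\begin{equation}\label{eq:meas}
C^{-1}\mathbf M_x\le\mathbf M_y\le C\,\mathbf M_x .
\end{equation}

(a) The first assertion is contained in \eqref{eq:meas}. The measure $\tr\mathbf M_x$ is singular, so $\tr\im G_x(E+i\eps)\to\infty$ almost everywhere with respect to it. Since $\det\im G_x\le\frac14$, the density of $\mathbf M_x$ with respect to its trace has rank one almost everywhere. By \eqref{eq:meas}, $\mathbf M_y=c\,\mathbf M_x$ for a scalar function $c$ with $C^{-1}\le c\le C$.

Let $U=c(H_x)-1$ and write $U(m,n)$ for its matrix entries. For $m\le1$ we have $\delta_m=p_m(H)\delta_1+q_m(H)\delta_0$, with the same polynomials $p_m,q_m$ for $H=H_x$ and $H=H_y$. For $m,n\le1$ it follows that
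\[
\langle\delta_m,c(H_x)\delta_n\rangle=\int(p_m,q_m)\,d\mathbf M_y\,(p_n,q_n)^\top=\langle\delta_m,\delta_n\rangle ,
\]
so $U(m,n)=0$. The same computation with $\delta_2=(H_x-x(1))\delta_1-\delta_0$ gives $U(1,2)=y(1)-x(1)\ne0$. Thus $U$ is the required operator.

The relation $H_xU=UH_x$ reads
\[
U(m+1,n)+U(m-1,n)-U(m,n+1)-U(m,n-1)=(x(n)-x(m))\,U(m,n).
\]
By induction on $n$ and symmetry, $U(m,n)=0$ for $m+n\le2$. The relation for $m+n=2$ then shows that $U$ is constant on the line $m+n=3$. With $a_m=U(m,4-m)$, the relation for $m+n=3$ becomes
\[
a_{m+1}-a_m=(x(3-m)-x(m))\,U(1,2).
\]
Since $|a_m|\le\|U\|$, the last assertion follows.

(b) By \eqref{eq:D}, \eqref{eq:ImG} and \eqref{eq:flux}, for $\im z>0$,
\[
|D(z)|^2=\frac{\|\psi_+^y\|^2_{[1,\infty)}}{\|\psi_+^x\|^2_{[1,\infty)}}\cdot\frac{\det\im G_x(z)}{\det\im G_y(z)} .
\]
The second factor is bounded by \eqref{eq:meas}. The first is bounded on bounded sets of $z$, because the two solutions agree for $n\ge\ell$. Also $D\to1$ at infinity. So $D$ is bounded in the upper half-plane.

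On $\R\setminus\Sigma$, which has full Lebesgue measure, $D$ is analytic and real. Hence the bounded harmonic function $\im D$ vanishes, and $D\equiv1$. Lemma~\ref{l:hidden} completes the proof.
\end{proof}

\section{Application: Critical Codings of Rotations} \label{sec:rot}

The main work in this section is the proof of Theorem~\ref{t:sc}. We show that the hidden reflections generate a crystallographic group, pass to the quotient, and bound the resulting trace map. We first dispose of the recurrence conditions.

Let $\Lambda_0=\Z+\alpha\Z$. We use coordinates $(\theta,t)$ on $\R^2$, thinking of $\theta$ as the phase and of $t$ as the position in the chain. For $\lambda=m+n\alpha$ with $m,n\in\Q$, put $\hat\lambda=(\lambda,-n)$. If $\Lambda$ is a subgroup of $\R$ containing $\Lambda_0$ with finite index, then $\hat\Lambda$ is a lattice in $\R^2$ whose nonzero vectors have $\theta\ne0$. Its images under the maps $(\theta,t)\mapsto(N\theta,t/N)$, $N\ge1$, stay in a compact set of lattices exactly when $\alpha$ is of bounded type.

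\begin{lemma}\label{l:R}
If the differences of the discontinuities of $f$ lie in $\Q+\alpha\Q$, then $\Omega_f$ satisfies {\rm (B)}, and it is linearly recurrent if $\alpha$ is of bounded type. For $\alpha$ of bounded type, {\rm (R)} also holds for almost every position of the discontinuities.
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_k$ be the discontinuities. Suppose that the distinct points among $\beta_i-n\alpha$, $1\le n\le N$, are $c/N$-separated in $\R/\Z$. Then all words of length $N$ have frequency at least $c/N$. If $\alpha$ is of bounded type, $N$ is moreover $K$-recurrent with $K=K(c,\alpha)$.

In the first case, the differences $\beta_i-\beta_{i'}$ lie in a group $\Lambda$ as above. The separation holds whenever the rescaled lattice has no short vector. For $\alpha$ of bounded type this is so for all $N$. For general $\alpha$, no vector remains shortest as $N\to\infty$. Whenever the shortest vector changes, two independent vectors have minimal length, and this length is then bounded below in terms of the covolume. This gives (B).

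For the last claim, fix $m$. Let $B_j$ be the union of the dyadic intervals of length $2^{-j-m}$ that come within $2^{-j-m}$ of a point $n\alpha$ with $|n|\le2^j$. Since $\alpha$ is of bounded type, $B_j$ has relative measure at most $C2^{-m}$ in each dyadic interval of length $2^{-j}$. Apply the law of large numbers for bounded martingale differences to each residue class of $j$ modulo $m$. For almost every $\beta$, the set $\{j:\beta\in B_j\}$ then has upper density at most $C2^{-m}$. Use this for all differences $\beta_i-\beta_{i'}$ with $i \ne i'$, taking $k^2C2^{-m}<1$.
\end{proof}

\subsection{The Symmetry Group}

From here through Lemma~\ref{l:power}, $f$ satisfies (iv) and $\alpha$ is any irrational number.

For a potential $\omega$, let $S_\omega$ be the two-dimensional space over $\R(z)$ of solutions $u:\Z\to\R(z)$ of $H_\omega u=zu$. We call the coordinates $(u(n+1),u(n))^\top$ the \emph{$n$th frame}. After extending scalars to Laurent series in $1/z$, the space $S_\omega$ contains the two \emph{Weyl lines} spanned by $\psi_\pm$.

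In a minimal aperiodic subshift, $m_\pm$ are transcendental over $\R(z)$. Indeed, a half-line spectral measure with an algebraic Stieltjes transform is absolutely continuous apart from finitely many atoms, and it has infinite support. But a finitely valued half-line potential with some absolutely continuous spectrum is eventually periodic \cite[Theorem~1.1]{Remling}. Consequently:
\begin{equation}\label{eq:unique}
\text{an automorphism of $S_\omega$ that preserves a Weyl line is a scalar.}
\end{equation}

\begin{lemma}\label{l:spread}
Let $Y$ be a minimal subshift of pairs $(\omega,\omega')$ of finitely valued aperiodic potentials. Suppose that for one pair in $Y$ some isomorphism $S_\omega\to S_{\omega'}$ takes $\psi_+$ to a multiple of $\psi_+'$. Then for every pair in $Y$ some isomorphism takes both $\psi_\pm$ to multiples of $\psi'_\pm$. Its matrix in the $0$th frames is a locally constant function $Y\to\PGL(2,\R(z))$.
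\end{lemma}

\begin{proof}
For a pair $(\omega,\omega')$ and a polynomial matrix $R$, let $R_n$ be the matrix in the $n$th frames of the map whose matrix in the $0$th frames is $R$. Thus $R_n=T_{\omega'}(n)RT_\omega(n)^{-1}$ for $n\ge0$, and $R_n$ is polynomial.

Start with the given pair. Clear denominators, so that the given isomorphism has a polynomial matrix $R$, of degree $r$ say. We claim that $\deg R_n\le r$ for all $n\ge0$. With $\psi_+(0)=1$ we have $\psi_+(n)=z^{-n}(1+O(1/z))$ as $z\to\infty$. So the matrix $X_n$ with columns $z^{-n}T_\omega(n)(1,0)^\top$ and $z^nT_\omega(n)w_+$ tends to the identity as $z\to\infty$. The columns of $R_nX_n$ are $z^{-n}T_{\omega'}(n)R(1,0)^\top$ and $z^nT_{\omega'}(n)Rw_+$. Both are $O(z^r)$, the second because $Rw_+$ is $w_+'$ times a scalar of size $O(z^r)$. This proves the claim.

For $p\in Y$, let $\mathcal V_N(p)$ be the finite-dimensional real vector space of polynomial matrices $R$ with $\deg R_n\le r$ for $0\le n\le N$. It is locally constant in $p$ and decreasing in $N$. Let $\mathcal V(p)=\bigcap_N\mathcal V_N(p)$. The map $R\mapsto R_1$ injects $\mathcal V(p)$ into the space $\mathcal V$ of the shifted pair. So the sets $\{\dim\mathcal V\ge k\}$ are closed and forward invariant. By minimality, $\dim\mathcal V$ is constant, and it is positive by the claim. By compactness, $\mathcal V=\mathcal V_N$ for some $N$, so $\mathcal V$ is locally constant.

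The injections above are now bijections. Hence each $R\in\mathcal V(p)$ has $\deg R_n\le r$ for all $n\in\Z$. Computed in the $n$th frame, $\det(Rw_+,w_+')$ is $O(z^{r-2n})$ for every $n\ge0$, so it vanishes. Likewise $\det(Rw_-,w_-')=0$. A nonzero $R \in \mathcal V(p)$ is invertible over $\R(z)$, since otherwise its kernel or its range would be a Weyl line. By \eqref{eq:unique}, all these $R$ define the same element of $\PGL(2,\R(z))$.
\end{proof}

Regard $f$ as a periodic function on $\R$, and let $Z=\{\theta\in\R:V_{\theta+}\ne V_{\theta-}\}$. This is a finite nonempty union of cosets of $\Lambda_0$. Write $S_\theta$ for the solution space of $V_{\theta+}$.

\begin{lemma}\label{l:reflect}
Let $\beta\in Z$ and $g(\theta)=2\beta-\theta$. Then $gZ=Z$. For $\theta\notin Z$ there is an isomorphism $S_\theta\to S_{g\theta}$ that interchanges the Weyl lines at $+\infty$ and $-\infty$. Its matrix from frame $n$ to frame $-n-1$ is $B_g(\theta+n\alpha)$, where $B_g:\R/\Z\to\PGL(2,\R(z))$ is a step function with discontinuities in $Z$.
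\end{lemma}

\begin{proof}
Let $Y$ be the coding of the rotation by the step function $(f,f\circ g)$. The second component at phase $\theta$ is $n\mapsto V_{g\theta}(-n)$. At the phase $\beta+$, it equals $V_{\beta+}(-n)$ for all large $n$. So (iv) supplies the hypothesis of Lemma~\ref{l:spread}. We obtain the isomorphisms and a step function $B_g$ with discontinuities in $Z\cup gZ$.

Suppose that $\theta\in Z$ but $g\theta\notin Z$. The elements of $Y$ at the phases $\theta\pm$ then have the same second component, and $B_g$ is continuous at $\theta\pm n\alpha$ for large $n$. So the transfer matrices of $V_{\theta+}$ and $V_{\theta-}$ from frame $-n$ to frame $n$ are proportional. Hence $V_{\theta+}=V_{\theta-}$, a contradiction.
\end{proof}

Translate $f$ so that $0\in Z$. Let $\G$ be the group of isometries of $\R$ generated by $\Lambda_0$ and the reflections in the points of $Z$, and let $\Lambda$ be its translation subgroup. By Lemma~\ref{l:reflect}, $\Lambda/\Lambda_0$ acts freely on the finite set $Z/\Lambda_0$. Therefore, for some integer $q\ge1$,
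\begin{equation}\label{eq:torsion}
\G=\{\theta\mapsto\pm\theta+\lambda:\lambda\in\Lambda\},\qquad q\Lambda\subset\Lambda_0,\qquad Z\subset\tfrac12\Lambda\subset\Q+\alpha\Q .
\end{equation}
In particular, $\Omega_f$ satisfies (B) by Lemma~\ref{l:R}.

Translation by $m+n\alpha\in\Lambda_0$ acts on solutions by $u\mapsto u(\cdot+n)$. Composing these maps with those of Lemma~\ref{l:reflect}, we attach to each $g\in\G$ and $\theta\notin Z$ an isomorphism $S_\theta\to S_{g\theta}$. It respects the Weyl lines if $g$ is a translation and interchanges them otherwise. By \eqref{eq:unique}, it is unique up to a scalar. So $\G$ acts on the projectivized solution spaces.

\subsection{The Four-Holed Sphere}

Let $\G$ act on $\R^2$ by $p\mapsto\pm p+\hat\lambda$. The centers of the half-turns form the lattice $P=\frac12\hat\Lambda$. Fix a large $h$. Let $X$ be the plane with the slits $\{\theta\}\times[t-h,t+h]$, $(\theta,t)\in P$, removed. The slits are disjoint and locally finite. The group $\G$ acts freely and properly on $X$, and $X/\G$ is a sphere with four holes. The inclusion $X\subset\R^2\setminus P$ induces homotopy equivalences of the quotients by $\G$ and by $\hat\Lambda_0$.

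Let $b$ be a periodic step function with discontinuities in $Z$. If $\theta\mapsto b(\theta+n\alpha)$ is discontinuous at $\theta$, then $\hat\theta\in P$, and the $t$-coordinate of $\hat\theta$ is within a bounded distance of $n$. Thus, given $b$ and $c$, the following holds once $h$ is large:
\begin{equation}\label{eq:locconst}
b(\theta+n\alpha)\text{ is locally constant on }X\cap\{|t-n|\le c\}\text{ for all }n\in\Z .
\end{equation}

Consider the bundle over $X$ whose fiber at $(\theta,t)$ is $S_\theta$. Trivialize it over $|t-n|<1$ by the $n$th frame. The transition matrices are $A(f(\theta+n\alpha))$, so by \eqref{eq:locconst} this is a flat bundle. It is invariant under $\hat\Lambda_0$. Parallel transport along a line $\theta=\mathrm{const}$ is given by the transfer matrices.

The group $\G$ is generated by $\Lambda_0$ and finitely many reflections $g$ from Lemma~\ref{l:reflect}. Such a reflection takes the height $t$ to $-t+\mathrm{const}$. In our trivializations it is therefore given by $B_g(\theta+n\alpha)$ times a bounded number of transition matrices or their inverses. By \eqref{eq:locconst}, for large $h$ it extends from the lines $\theta\notin Z$ to a flat automorphism of the projectivized bundle. The relations of $\G$ hold on those lines, hence everywhere. So the projectivized bundle descends to $X/\G$, and we obtain monodromy representations
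\[
\varrho_0:\pi_1(X/\hat\Lambda_0)\to\SL(2,\R[z]),\qquad
\varrho:\pi_1(X/\G)\to\PGL(2,\R(z)).
\]
The first group has finite index in the second, and $\varrho$ extends the projectivization of $\varrho_0$.

We can evaluate $\varrho$ at $z=E$ for all $E$ in a set $\Sigma'\subset\Sigma$ with finite complement. Since $\Sigma$ is a Cantor set, $\Sigma'$ is dense in it. The group $\pi_1(X/\G)$ is free, so the evaluated representation lifts to a representation $\varrho_E$ in $\SL(2,\C)$. Each element has a power in $\pi_1(X/\hat\Lambda_0)$. Its trace under $\varrho_E$ is therefore bounded uniformly in $E\in\Sigma'$.

For a primitive vector $u\in\hat\Lambda$, the lines parallel to $u$ that avoid $P$ project to a single homotopy class of simple closed curves on the four-holed sphere. Let $\tau(u)$ be its trace under $\varrho_E$. We use the classical Fricke relations; see \cite[Section~2]{Cantat} and \cite{MPT}. If $(u,v)$ is a basis of $\hat\Lambda$ and $(\tau_1,\tau_2,\tau_3)=(\tau(u),\tau(v),\tau(u+v))$, then
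\begin{gather}
\tau_1^2+\tau_2^2+\tau_3^2+\tau_1\tau_2\tau_3=a_1\tau_1+a_2\tau_2+a_3\tau_3+a_4, \label{eq:cubic}\\
\tau(u+v)+\tau(u-v)=a_3-\tau(u)\tau(v). \label{eq:vieta}
\end{gather}
Here the $a_i$ are fixed polynomials in the four boundary traces, taken in an order that depends on the basis. So $|a_i|\le C_0$ for all bases and all $E\in\Sigma'$. Moreover, the trace of a fixed word in the generators associated with the basis is a fixed polynomial in $\tau_1,\tau_2,\tau_3$ and the boundary traces.

These traces are related to the operator as follows. Write $qu=(\eta,N)\in\hat\Lambda_0$, and suppose that $N>0$. If the segment from $(\theta,0)$ to $(\theta+\eta,N)$ lies in $X$, its monodromy is the transfer matrix $T$ of the word
\begin{equation}\label{eq:word}
f(\theta+n\eta/N+n\alpha),\qquad1\le n\le N .
\end{equation}
This segment covers the curve belonging to $u$ exactly $q$ times. Hence
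\begin{equation}\label{eq:cheb}
\tr T=\pm(\zeta^q+\zeta^{-q}),\qquad\text{where }\zeta+\zeta^{-1}=\tau(u).
\end{equation}

\subsection{Trace Bounds and Power-Law Bounds}

Write $\theta(u)$ and $t(u)$ for the coordinates of a vector $u$, and let $\kappa$ be the covolume of $\hat\Lambda$. Choose a basis $(u_0,v_0)$ with positive $t$-coordinates and $\theta(u_0)<0<\theta(v_0)$. Obtain $(u_{k+1},v_{k+1})$ from $(u_k,v_k)$ by replacing one vector with $u_k+v_k$ in such a way that these signs persist. We say that the other vector is \emph{kept}. Throughout,
\begin{equation}\label{eq:area}
|\theta(u_k)|\,t(v_k)+|\theta(v_k)|\,t(u_k)=\kappa .
\end{equation}
This is the continued fraction algorithm for $|\theta(u_0)/\theta(v_0)|$, which is a rational M\"obius image of $\alpha$. The kept vectors are the convergents, and the numbers of steps for which they are kept are the partial quotients. These numbers are bounded if and only if $\alpha$ is of bounded type.

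The next lemma extends the Sturmian trace bound. The escape argument follows the pattern of \cite{Bowditch,MPT,Suto}. As in \cite{Fillman}, escape is ruled out by the vanishing of the Lyapunov exponent.

\begin{lemma}\label{l:trace}
The traces $\tau(u)$ of the kept vectors are bounded uniformly in $u$ and $E\in\Sigma'$.
\end{lemma}

\begin{proof}
Choose $C_1\ge\max(4,C_0)$ with $|\tau(u_0)|\le C_1$ on $\Sigma'$. We claim that
\begin{equation}\label{eq:min}
\min\big(|\tau(u_k)|,|\tau(v_k)|\big)\le C_1\qquad\text{for all }k .
\end{equation}
This suffices. If $u$ is kept from the basis $(u,v)$ and $|\tau(u)|>C_1$, then $|\tau(v)|$ and $|\tau(u+v)|$ are at most $C_1$, and \eqref{eq:cubic} bounds $\tau(u)$.

Suppose that \eqref{eq:min} fails for some $E \in \Sigma'$, and let $(u,v)$ be the first basis at which it does. The vector just discarded is $\pm(u-v)$, and its trace is at most $C_1$ in modulus. So
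\[
|\tau(u)|,|\tau(v)|>C_1,\qquad|\tau(u-v)|\le\max\big(|\tau(u)|,|\tau(v)|\big).
\]
By \eqref{eq:vieta}, these inequalities imply $|\tau(u+v)|\ge\frac12|\tau(u)\tau(v)|$, and so they pass to the next basis. From now on, therefore, $\log|\tau/2|$ is positive and superadditive along the algorithm, while $t$ is additive. Thus there is $c>0$ such that $|\tau(w)|\ge e^{c\,t(w)}$ for both vectors $w$ of every later basis.

Let $w$ be the vector of $(u_k,v_k)$ with the smaller $t$-coordinate, and write $qw=(\eta,N)$. Then $N\to\infty$ as $k\to\infty$, and $|\eta|N\le q^2\kappa$ by \eqref{eq:area}. The lines through $P$ parallel to $w$ are spaced $q\kappa/(2N)$ apart in the $\theta$-direction. Over the length of a slit, such a line moves by $2h|\eta|/N=O(N^{-2})$. So for large $k$, a line midway between two neighboring ones lies in $X$. Let $(\theta,0)$ be a point on it.

The rectangle with $\theta$-range from $\theta$ to $\theta+\eta$ and $t$-range $[-h,N+h]$ meets boundedly many of the lines through $P$ parallel to $w$. On each of them it contains boundedly many points of $P$. By \eqref{eq:locconst}, the word \eqref{eq:word} thus differs from $V_\theta|_{[1,N]}$ at boundedly many sites. Since $E\in\Sigma$ and (B) holds, its transfer matrix has norm $e^{o(N)}$. By \eqref{eq:cheb}, this contradicts the exponential growth of $\tau(w)$.
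\end{proof}

To pass from traces to norms we use the Cayley--Hamilton theorem, in the spirit of \cite{IRT}.

\begin{lemma}\label{l:power}
If $\alpha$ is of bounded type, then {\rm (C2)} holds.
\end{lemma}

\begin{proof}
We work on the punctured torus $\mathcal T=(\R^2\setminus P)/\hat\Lambda_0$, to which the flat bundle extends. As base point take $o=\hat\lambda$ with $\lambda\in\Q+\alpha\Q$, chosen so that $o$ shares neither coordinate with a point of $P$. Put $\|(\theta,t)\|_j=2^j|\theta|+2^{-j}|t|$. All constants below are independent of $j \ge 0$ and $E\in\Sigma'$.

\emph{Step 1: changes of scale.} Since $\alpha$ is of bounded type, for each $j$ there is a basis of two consecutive convergents that is bounded in $\|\cdot\|_j$. By Lemma~\ref{l:trace} and \eqref{eq:cubic}, its traces $\tau_1,\tau_2,\tau_3$ are bounded. Take the automorphism of $\hat\Lambda$ that sends $(u_0,v_0)$ to this basis. Multiply it on the right by one of finitely many coset representatives, so that the result $F_j$ is congruent to the identity modulo a fixed, sufficiently divisible integer. Then $F_j$ induces a homeomorphism of $\mathcal T$ that fixes $o$. We may take $F_0$ to be the identity. These maps have three properties.
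\begin{itemize}
\item $\|F_jp\|_j$ is comparable to $\|p\|_0$, because $|\det F_j|=1$.
\item The maps $F_j^{-1}F_{j+1}$ are bounded automorphisms of $\hat\Lambda$, so they range over a finite set.
\item For each fixed $\gamma\in\pi_1(\mathcal T,o)$, the traces of $\varrho_0(F_j\gamma)$ at $z=E$ are bounded. Indeed, up to sign they are given by finitely many polynomials in $\tau_1,\tau_2,\tau_3$ and the boundary traces.
\end{itemize}

\emph{Step 2: products at one scale.} Fix generators $\gamma_1,\dots,\gamma_r$ of $\pi_1(\mathcal T,o)$. Let $\A_j$ be the absolutely convex hull of the $2^r$ matrices
\[
\varrho_0(F_j\gamma_{i_1})\cdots\varrho_0(F_j\gamma_{i_s}),\qquad i_1<\dots<i_s,\quad 0\le s\le r,
\]
evaluated at $E$. For $a,b\in\SL(2,\R)$ one has $a^{-1}=\tr a-a$, $a^2=(\tr a)a-1$, and
\[
ab+ba=(\tr a)b+(\tr b)a+\tr(ab)-\tr a\tr b .
\]
These identities rewrite any fixed word as a combination of ordered products, with coefficients that are polynomials in traces. By Step~1, $\varrho_0(F_j\gamma)\in C_\gamma\A_j$ for each fixed $\gamma$. In particular,
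\begin{equation}\label{eq:AA}
\A_j\A_{j+1}\A_j\subset C\A_j .
\end{equation}
Loops at $o$ made of boundedly many straight segments of bounded length lie in finitely many homotopy classes. Applying $F_j$, we see that a loop made of boundedly many segments that are bounded in $\|\cdot\|_j$ has monodromy in $C\A_j$.

\emph{Step 3: an arbitrary word.} Any word of length $N\le2^n$, $n \ge 1$, is $V_\theta|_{[1,N]}$ for some $\theta\notin\Q+\alpha\Q$. Its transfer matrix is the parallel transport along the segment $\ell$ from $p=(\theta,0)$ to $p'=(\theta,N)$.

For $1\le j\le n$, join $o$ to $p$ and to $p'$ in $\mathcal T$ by straight segments $\sigma_j$ and $\sigma_j'$ that are bounded in $\|\cdot\|_j$. These miss the punctures, by the choice of $o$ and $\theta$. For $j=0$, use paths in $X$ made of boundedly many segments of bounded length. Parallel transport along $\sigma_0$ and $\sigma_0'$ is then bounded. The loop $\sigma_0\,\ell\,\sigma_0'^{-1}$ is homotopic to
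\[
(\sigma_0\sigma_1^{-1})\cdots(\sigma_{n-1}\sigma_n^{-1})\,(\sigma_n\,\ell\,\sigma_n'^{-1})\,(\sigma_n'\sigma_{n-1}'^{-1})\cdots(\sigma_1'\sigma_0'^{-1}) .
\]
By Step~2, its monodromy lies in $C^{2n+1}\A_0\cdots\A_{n-1}\A_n\A_{n-1}\cdots\A_0$. Applying \eqref{eq:AA} $n$ times, from the middle outward, shows that it lies in $C^{3n+1}\A_0$. Since $\A_0$ is bounded, this proves (C2) on $\Sigma'$, and hence on $\Sigma$ by continuity.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{t:sc}]
The statement about the discontinuities is \eqref{eq:torsion}. By (B), $\Sigma$ is a Cantor set of zero measure. If $\alpha$ is of bounded type, then $\Omega_f$ is critical by Lemma~\ref{l:R}, Lemma~\ref{l:power} and Theorem~\ref{t:equiv}. In particular, there are no eigenvalues.

Suppose that $\alpha$ is not of bounded type. By \eqref{eq:area}, a vector kept for $r$ steps has $|\theta(u)|t(u)\le\kappa/r$. So there are kept vectors $u$ with $qu=(\eta,N)$, $N\to\infty$ and $|\eta|N\to0$. Note that $V_\theta(n+N)=V_{\theta-\eta}(n)$.

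Given $\omega\in\Omega_f$ and such a $u$, choose $\theta\notin\frac12\Lambda$ with $V_\theta=\omega$ on $[-2N,2N]$. Let $I$ be the interval between $\theta-\eta$ and $\theta$. For large $N$, the points of $P$ in $I\times[-3N,3N]$ lie on a single line parallel to $u$, since such lines are $q\kappa/(2N)$ apart. The endpoints of $I$ are not in $\frac12\Lambda$, so two of these points differ by $ju/2$ with $|j|<2q$. Their $t$-coordinates thus differ by at most $N-N/(2q)$, which is less than $N-2h$. Hence one of the rectangles $I\times[0,N]$ and $I\times[-2N,-N]$ lies in $X$.

In the first case, \eqref{eq:locconst} shows that $\omega|_{[1,2N]}$ consists of two copies of the word \eqref{eq:word} read along the diagonal of the rectangle parallel to $u$. In the second case, the same is true of $\omega|_{[1-2N,0]}$. By \eqref{eq:cheb} and Lemma~\ref{l:trace}, the transfer matrix $T$ of the repeated word has $|\tr T|\le C$ on $\Sigma'$, and hence on $\Sigma$, with $C$ independent of $u$. The Cayley--Hamilton theorem now gives the two-block Gordon estimate
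\[
\max\big(\|T^{\pm1}w\|,\|T^{\pm2}w\|\big)\ge\|w\|/(1+C)
\]
for either choice of sign. So for $E\in\Sigma$ no nonzero solution tends to zero at both ends, and $H_\omega$ has no eigenvalues.

Finally, let $f$ be even with discontinuities in $\frac12\Lambda_0$. At a discontinuity $\theta$ we have $2\theta+k\alpha\in\Z$ for some integer $k$. Then $V_{\theta+}(n)=V_{\theta-}(k-n)$ for all $n$, and this equals $V_{\theta+}(k-n)$ for large $n$. So (iv) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
Theorem~\ref{t:mirror}(b), applied to a shift of the pair $V_{\theta\pm}$, shows that (i) implies (iii). Lemma~\ref{l:hidden} shows that (iii) implies (iv). Theorem~\ref{t:sc} shows that (iv) implies (ii), which contains (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:examples}]
(a) If $\beta\in\Lambda_0$, then Theorem~\ref{t:sc} applies to the translate $\lambda\chi_{[-\beta/2,\beta/2)}$. Otherwise $V_{0+}$ and $V_{0-}$ differ at exactly one site, and (iii) fails for $k=1$.

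(b) If $\beta\equiv\frac12$, Theorem~\ref{t:sc} applies. Conversely, suppose that $\Omega_f$ is critical. Let $x=V_{\theta+}$ and $y=V_{\theta-}$ with $\theta=-\alpha/2$. They differ only at the sites $0$ and $1$. Their values there are $(\lambda_1+p,\,p')$ and $(p,\,\lambda_1+p')$, where $p$ and $p'$ come from the second summand of $f$. Condition (iii) with $k=2$ gives $p=p'$.

Normalize $\psi_-(0)=\psi_+(1)=1$, and put $l=\psi_-(-1)$ and $r=\psi_+(2)$. Then
\[
W_x=1-(z-x(0)-l)(z-x(1)-r),
\]
and $W_y$ is obtained by interchanging $x(0)$ and $x(1)$. Since $D\equiv1$, we get $l\equiv r$. A half-line Weyl function determines its potential, so $x(-n)=x(n+1)$ for all $n\ge1$. This says that $s(\beta-t)=s(\beta+t)$ on the dense set of points $t=(n+\frac12)\alpha$. So the arc $[-\alpha/2,\alpha/2]$ is symmetric about $\beta$, and $2\beta\in\Z$. Since $\beta\notin\Z$, we have $\beta\equiv\frac12$.
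\end{proof}

\end{document}
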